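\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bc}{\operatorname{bc}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Orthogonal polynomial bases of optimal degree]
{Orthogonal polynomial bases of optimal degree for general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every measure $\mu$ with support $[-1,1]$ the space $C[-1,1]$ has a
Schauder basis of $\mu$-orthonormal polynomials $P_n$. If $\mu'>0$ almost
everywhere, one can have $\deg P_n\le(1+\eps)n$, whatever the singular part of
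$\mu$. No weaker assumption on $\mu'$ suffices, and for each density we
determine the best factor in the degree bound that is valid for all singular
parts. For suitable discrete measures the degrees must exceed any prescribed
sequence infinitely often. This answers a question of Obermaier and Szwarc.
\end{abstract}
\maketitle

\section{Introduction}
The $n$th partial sum operator of the classical Fourier series has norm of order
$\log n$ on the continuous periodic functions. Hence the trigonometric system
is not a Schauder basis of that space, that is, not every function is the
uniform sum of a unique series in this system. By a theorem of Faber \cite{F},
no sequence of algebraic polynomials with $\deg P_n=n$ is a Schauder basis of
$C[-1,1]$ either. Privalov found out how far the degrees have to be raised.
Every polynomial basis satisfies $\limsup\deg P_n/n>1$ \cite{P1}, while for each
$\eps>0$ there is one with $\deg P_n\le(1+\eps)n$ \cite{P2}. Such bases are said
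to be of optimal degree.

It is harder to make them orthogonal. This was done for trigonometric
polynomials by Lorentz and Sahakian \cite{LS}, for the Tchebyshev weight by
Kilgore, Prestin and Selig \cite{KPS}, and for the Legendre weight by Skopina
\cite{SK} and Wo\'zniakowski \cite{W}. Obermaier and Szwarc \cite{OS}, who
obtained bases with $\deg P_n=n$ on certain countable sets, pointed out that
the existence problem was open for Jacobi weights and, more generally, for an
arbitrary measure on an interval. Jacobi weights were later treated by Prestin
and Schnieder \cite{PS}. These constructions depend on detailed knowledge of
classical orthogonal systems.

In this paper we deal with arbitrary measures. Let $\mu$ be a finite positive
measure with support $[-1,1]$, and let $\mu'$ be the density of its absolutely
continuous part. By a \emph{$\mu$-basis} we mean a Schauder basis
$\{P_n\}_{n=0}^\infty$ of $C[-1,1]$ consisting of polynomials orthonormal in
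$L^2(\mu)$. We show in Theorem 1 that a $\mu$-basis always exists, and that one
can achieve $\deg P_n\le cn$ for all $n$ as soon as
\begin{equation}\label{main}
c>\Bigl(\frac1\pi\int_{\{\mu'>0\}}\frac{dx}{\sqrt{1-x^2}}\Bigr)^{-1}.
\end{equation}
By Theorem 2, for every density there is a singular part for which the right
hand side of (\ref{main}) cannot be lowered. So the problem has a negative
answer in general, and \emph{all measures with support $[-1,1]$ and density $w$
have orthonormal bases of optimal degree, for every $\eps>0$, if and only if
$w>0$ almost everywhere.} Theorem 1 also applies to some singular measures, but
we do not determine the best factor for each individual measure.

The proof does not use the orthogonal polynomials of $\mu$. On a subinterval we
alternate between adding wave packets, which supply almost the full number of
functions of each degree, and absorbing them into a space of smoothed step
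functions. Absorption acts on the partial sums like a convex combination, so
the Lebesgue constants do not accumulate. It wastes degrees, and for this
reason different subintervals undergo it at different times. A second, much
slower process makes the system complete.

Some ingredients are borrowed. The division into narrow frequency bands comes
from the papers quoted above, and the local dimension counts are in the spirit
of Landau \cite{L}. We use intervals with thin boundaries as David and Christ
did \cite{Ch}, the standard unitary operator intertwining two projections
\cite[I.4.6]{Ka}, and the small perturbation principle for bases. The sampling
inequality in Section 6 is of Logvinenko--Sereda type (cf.\ \cite{Ko}).

Substituting $x=\cos\theta$, we work from now on with $I=[0,\pi]$ and the spaces
$\T_N$ of cosine polynomials of degree at most $N$. Functions are real, $\|g\|$
is the supremum norm, $|S|$ is Lebesgue measure, and $B(x,r)=(x-r,x+r)\cap I$.
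The bound in (\ref{main}) becomes $\pi/|\{\mu'>0\}|$. An orthonormal sequence in
$C(I)$ is a Schauder basis exactly when its span is dense and its partial sum
projections are uniformly bounded. We use Bernstein's inequality
$\|g'\|\le N\|g\|$ for $g\in\T_N$, and its version in $L^1(dx)$, without
comment.

\section{Orthogonal projections}
In this section $\nu$ is a probability measure, and all spaces are finite
dimensional subspaces of $L^\infty(\nu)$. Let $\Pi_X$ be the orthogonal
projection onto $X$. The symbols $\|\cdot\|_1$ and $\|\cdot\|_\infty$ denote the
norms of functions in, and of operators on, $L^1(\nu)$ and $L^\infty(\nu)$.
Taking adjoints interchanges the two operator norms, so we omit the subscript
for selfadjoint operators. Let $\bc(X)$ be the infimum, over orthonormal bases
of $X$, of the largest norm of a partial sum projection. For a finite family
$\A$ of disjoint sets, $\St(\A)$ is the span of their indicators. The projection
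onto it averages over these sets and has norm $1$.

We write $X\prec_\delta M$ if every $g\in X$ is within $\delta\|g\|_1$ of $M$ in
$L^1(\nu)$, and $X\sim_\delta M$ if also $M\prec_\delta X$. In the next two
lemmas $K\ge2$ and $\delta\le K^{-C_0}$, where $C_0$ is a sufficiently large
absolute constant. By $O_1$ and $O_\infty$ we denote operators whose respective
norm is at most $K^C\delta$, with $C$ absolute. The symbols $\prec$ and $\sim$
refer to an error of the same size.

\begin{lem}\label{absorb}
Let $\|\Pi_X\|,\|\Pi_M\|\le K$ and $X\prec_\delta M$. Let
$\Theta:M\to L^\infty(\nu)$ be linear, with
$$\|\Theta u\|_\infty\le K\|u\|_\infty,\quad \|\Theta u-u\|_1\le\delta\|u\|_1,
\quad\|\Pi_M(\Theta u-u)\|_\infty\le\delta\|u\|_\infty .$$
Put $X'=X\oplus(\Theta M\cap X^\perp)$. Then $\dim X'=\dim M$, $X'\sim M$, and
\begin{equation}\label{update}
\Pi_{X'}=\Pi_X+\Theta\,\Pi_M(1-\Pi_X+O_\infty).
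\end{equation}
Moreover $\Pi_MX\sim X$, and the projection onto $\Pi_MX$ has norm at most $K^C$.
\end{lem}
\begin{proof}
Let $E=\Pi_X$, $G=\Pi_M$, $D=\Theta G$ and $F=\Pi_{\Theta M}$. Since $D=G+O_1$,
we have $D^*=G+O_\infty$ and $D^*D=G+O_\infty$. Thus $D^*D$ is invertible on
$M$, and
$$F=D(D^*D)^{-1}D^*=D(1+O_\infty).$$
Next, $(1-F)E=(1-F)(1-D)E=O_1$, so $EF=E+O_\infty$. Therefore $EFE$ is
invertible on $X$, the map $F$ is injective on $X$, and
$$\Pi_{FX}=FE(EFE)^{-1}EF=F(E+O_\infty).$$
As $\Theta M\cap X^\perp=\Theta M\ominus FX$, we get (\ref{update}) and the
equality of dimensions. The relation $X'\prec M$ follows from $X\prec M$ and
$\Theta M\prec M$. By (\ref{update}) and $GD=G+O_\infty$ we have
$G(1-\Pi_{X'})=O_\infty$, and the adjoint relation gives $M\prec X'$. For the
last assertion use $(1-G)E=O_1$ and the formula for $\Pi_{FX}$ with $\Theta$ the
identity.
\end{proof}

\begin{lem}\label{flag}
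{\rm(a)} $\bc(X)\le\sqrt{\dim X}\,\|\Pi_X\|$.

{\rm(b)} If $\St(\A)\subset\St(\A')$, then $\bc(\St(\A')\ominus\St(\A))\le2$.

{\rm(c)} Let $X\subset X'$ and $M\subset M'$ have projections of norm at most
$K$. If $X\sim_\delta M$ and $X'\sim_\delta M'$, then
$\bc(X'\ominus X)\le K^C\bc(M'\ominus M)$.
\end{lem}
\begin{proof}
(a) By John's ellipsoid theorem $X$ carries a Euclidean norm within a factor
$\sqrt{\dim X}$ of $\|\cdot\|_\infty$. Take a basis orthogonal both for this
norm and in $L^2(\nu)$.

(b) Pass from $\A$ to $\A'$ by splitting or adjoining one set at a time.

(c) Let $P,Q$ be orthogonal projections of norm at most $K^C$ whose ranges are
related by $\sim$. The selfadjoint operator $(P-Q)^2=(1-Q)P+(1-P)Q$ is $O_1$,
hence also $O_\infty$. Since $(P+Q-1)^2=1-(P-Q)^2$, the operator
$$U(P,Q)=(1-(P-Q)^2)^{-1/2}(P+Q-1)$$
is a selfadjoint unitary of norm at most $K^C$. It satisfies $UP=QU$ and
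$UP=P+O_1$. Let $U_1=U(\Pi_{M'},\Pi_{X'})$. Then $U_1M\subset X'$ and
$U_1M\sim M\sim X$. The operator $U_2=U(\Pi_{U_1M},\Pi_X)$ commutes with
$\Pi_{X'}$. So $U_2U_1$ maps $M'\ominus M$ onto $X'\ominus X$, and we use it to
transfer a basis.
\end{proof}

\section{Step functions and wave packets}
Let $\mu$ be a probability measure with support $I$. For an integer $s\ge1$ and
$r>0$ let
$$\G(s,r)=\{x\in I:\ \mu(B(x,tr))\le s\,t^s\mu(B(x,r))\text{ for all }t\ge1\}.$$
Fix $0<\eps<1/100$ and integers $m\ge1/\eps$ and $s\ge1$. Let $T$ be a large
integer, and put
$$q=1+\eps,\qquad p=s+2,\qquad R=q^T,\qquad L=(m-1)T.$$
Constants $C$ now depend only on $\eps,m,s$. The letter $K$ stands for
quantities bounded by $T^C$. The letter $\delta$ stands for \emph{negligible}
quantities, meaning that they are at most $C_aT^{-a}$ for every $a$. Both may
change from line to line. Negative powers of $R$ and products $K\delta$ are
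negligible. In particular Section 2 is applicable when $T$ is large.

Let $\Omega\ne I$ be a relatively open subinterval of $I$, and let
$\nu=\mu|_\Omega/\mu(\Omega)$. Our estimates will be uniform in $\Omega$. For an
interval $Q$ put
$$\nu^*(Q)=\int(1+\dist(y,Q)/|Q|)^{-p}\,d\nu(y).$$
Summation over dyadic annuli shows that
\begin{equation}\label{doub}
\nu^*(Q)\le C(|Q|/r)^s\nu(B(x,r))\quad\text{if }x\in\G(s,r),\
B(x,r)\subset Q\subset\Omega .
\end{equation}

Let $\Phi_N(x)=N(1+N|x|)^{-p}$ and $\Psi_N(x)=N(1+N|x|)^{-2p-5}$. Functions on
$I$ are extended by zero when convolved with these kernels. For $N\ge n\ge1$ we
have $\Phi_N*\Phi_n\le C\Phi_n$ and $\Psi_N*\Psi_n\le C\Psi_n$. Reproducing
$g\in\T_n$ by a dilated Schwartz function gives
\begin{equation}\label{repr}
|g|+|g'|/n\le C\,\Psi_n*|g|\quad\text{on }I.
\end{equation}
Define $\|g\|_{(N)}=\int\Phi_N*|g|\,d\nu$. For $g\in\T_n$ and $N\ge n$,
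(\ref{repr}) implies
\begin{equation}\label{norms}
\|g\|_1+\|g\|_{(N)}\le C\|g\|_{(n)},\qquad \|g\|\le Cn^p\|g\|_{(n)}.
\end{equation}
We also need operators $J_Nf(x)=\int_IJ_N(x,y)f(y)\,dy$ with range in $\T_N$,
such that $J_N1=1$ and
$$C^{-1}\Psi_N(x-y)\le J_N(x,y)\le C\Psi_N(x-y),\qquad x,y\in I.$$
To get them, convolve on the circle a Jackson kernel of high order with the
normalized periodization of $\Psi_N$, and let the result act on even functions.

Every interval $Q\subset I$ has a point $c$ in its middle half such that
\begin{equation}\label{thin}
\nu(B(c,r))\le8(r/r')^{1/2}\nu(B(c,r')),\qquad 0<r\le r'\le|Q|.
\end{equation}
Indeed, let $Q_0=Q$, let $Q_{k+1}$ be the lighter of the two half open middle
quarters of $Q_k$, and let $c$ be the limit point. Then
$\nu(Q_{k+1})\le\nu(Q_k)/2$ and
$B(c,|Q_k|/4)\subset Q_k\subset B(c,|Q_k|)$, which gives (\ref{thin}). Split $I$
at such a point, then split both parts in the same way, and so on. For $N\ge R$
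put $h=R^{1/2}/N$, and let $\D_N$ consist of the maximal intervals of this tree
with length at most $h$. These partitions are nested. Their intervals are longer
than $h/4$, and their division points satisfy (\ref{thin}) with $r'=h$. For
$A\in\D_N$ let $x_A$ be the midpoint and $\phi_A=J_N1_A$.

\begin{lem}\label{steps}
{\rm(a)} For $A\in\D_N$ we have
$$\|\phi_A-1_A\|_1\le CR^{-1/4}\nu^*(A),\qquad
\|\phi_A\|_{(N)}\le C\nu(A)+CR^{-1/4}\nu^*(A).$$

{\rm(b)} Let $1\le n_0\le n\le N/R$, and let $u=\Phi_{n_0}*f$ or
$u=\Psi_{n_0}*f$, where $f\ge0$. If $g\in\T_n$ and $|g|\le u$ on $I$, then
$$\sum_{A\in\D_N}\phi_A(x)|g(x)-g(x_A)|\le Cnh\,u(x),\qquad x\in I.$$
\end{lem}
\begin{proof}
(a) Let $\omega_c(y)=(1+N|y-c|)^{-1}(1+|y-c|/h)^{1-p}$. With $c$ running over
the endpoints of $A$ other than $0$ and $\pi$, we have
$|\phi_A-1_A|\le C\sum\omega_c$ and $\Phi_N*\phi_A\le C(1_A+\sum\omega_c)$. By
(\ref{thin}), the integral of $\omega_c$ over $B(c,h)$ is at most
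$$C\sum_{1\le2^k\le 2Nh}2^{-k}(2^k/Nh)^{1/2}\nu(B(c,h))\le CR^{-1/4}\nu^*(A).$$
Outside $B(c,h)$ we have $\omega_c(y)\le CR^{-1/2}(1+|y-c|/h)^{-p}$.

(b) We have $\Psi_n*u\le Cu$, so $|g'|\le Cnu$ by (\ref{repr}). Also $u$ varies
by a bounded factor on intervals of length $2/n$. The sum is at most
$$C\int_I\Psi_N(x-y)\sup_{z\in I,\ |z-y|\le h}|g(x)-g(z)|\,dy .$$
For $|x-y|\le1/n$ the supremum is at most $Cn(|x-y|+h)u(x)$. For the other $y$
it is at most $C(u(x)+u(y))$, and $\Psi_N(x-y)\le C(n/N)\Psi_n(x-y)$.
Integration completes the proof.
\end{proof}

Call $A\in\D_N$ \emph{inner} if $\dist(A,I\setminus\Omega)\ge N^{-1/2}$, and
\emph{heavy} if $\nu^*(A)\le R^{1/8}\nu(A)$. Let $\A_N$ be the family of
intervals that are both inner and heavy, and let $U$ be their union. Put
$$W_0=\St(\A_N),\qquad \beta=J_N1_U,\qquad \Theta u=J_Nu\quad(u\in W_0).$$
Note that $C^{-1}(1+N\dist(x,U))^{-2p-5}\le\beta(x)\le1$.

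We turn to wave packets. For an interval $Q$ let $\V(Q,\xi)$ be the space of
trigonometric polynomials of period $|Q|$ with angular frequencies at most
$\xi$. Its dimension differs from $\xi|Q|/\pi$ by at most $1$. By $tQ$ we mean
the concentric interval of length $t|Q|$.

\begin{lem}\label{local}
Let $0<\alpha<1$ and $n|Q|\ge1$. There is a linear map $g\mapsto v$ from $\T_n$
to $\V(Q,(1+\alpha)n)$ such that $|g-v|\le C(\alpha,a)(n|Q|)^{-a}\|g\|$ on
$(1-\alpha)Q$ for every $a>0$.
\end{lem}
\begin{proof}
Let $\chi\in C_c^\infty(Q)$ be a rescaled fixed bump equal to $1$ on
$(1-\alpha)Q$. Let $v$ be the partial sum of the Fourier series of $\chi g$ on
$Q$. For a frequency $|\xi|>(1+\alpha)n$ write $\chi=\chi_1+\chi_2$, where the
Schwartz function $\chi_1$ has spectrum within $(|\xi|-n)/2$ of the origin and
$\int|\chi_2|\le C(\alpha,a)|Q|\,(|Q|(|\xi|-n))^{-a-1}$. Only $\chi_2$
contributes to the Fourier coefficient at $\xi$. Now sum over $\xi$.
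\end{proof}

For $A\in\D_N$ let $A^\circ$ be $A$ with a piece of length $h/T$ removed from
each end. Let $1\le l\le L$ and $n=Nq^{l-1}$. Place in each $A^\circ$,
$A\in\A_N$, as many disjoint intervals of length $T/n$ as possible. We call them
the \emph{blocks of band $l$}. For a block $Q$ let $0\le\chi_Q\le1$ be a rescaled
fixed smooth bump, supported in $(1-\eps^2)Q$ and equal to $1$ on
$(1-2\eps^2)Q$. Put
$$F=(1-2\eps^2)Q\cap\G(s,1/(Tn)),\qquad \V=\V(Q,(q-\eps^2)n).$$
We have $\dim\V\le T$, and the squares of an orthonormal basis of
$\V\subset L^2(Q,dx)$ add up to the constant $\dim\V/|Q|$. Hence the quadratic
form $\int_{Q\setminus F}v^2dx$ has trace at most $n|Q\setminus F|$. So on a
subspace of codimension at most $2n|Q\setminus F|$ we have
\begin{equation}\label{half}
\int_Fv^2dx\ge\frac12\int_Qv^2dx .
\end{equation}
Let $W_Q$ consist of the functions $u=\chi_Qv$, with $v$ in this subspace, that
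are orthogonal in $L^2(\nu)$ to $\V(Q,(1+\eps^2)n)$. For large $T$,
\begin{equation}\label{dim}
\dim W_Q\ge\frac n\pi(\eps-16\eps^2)|Q|-2n\,|Q\setminus\G(s,1/(Tn))| .
\end{equation}
Let $W_l$ be the sum of the spaces $W_Q$ of band $l$. Fix an even Schwartz
function $\kappa$ whose Fourier transform equals $1$ for
$|\xi|\le q-\eps^2/2$ and vanishes for $|\xi|\ge q$. With
$\kappa_n(x)=n\kappa(nx)$ define
$$\Theta u(x)=\sum_{k\in\mathbb Z}\sum_\pm(\kappa_n*u)(2\pi k\pm x),\qquad
u\in W_l .$$
Then $\Theta W_l\subset\T_{Nq^l}$. Finally let $M_l=W_0+\dots+W_l$. This space is
a sum of spaces supported by the intervals of $\A_N$, whose dimensions are
bounded in terms of $T$.

\begin{lem}\label{model}
The sum $M_L$ is direct, so $\Theta$ extends to it linearly. For $0\le l\le L$
and $u\in M_l$ we have $\|\Pi_{M_l}\|\le K$ and
\begin{align*}
&|\Theta u|\le K\|u\|_\infty\,\beta\ \text{ on }I,
&&\|\Theta u\|_{(Nq^L)}\le K\|u\|_1,\\
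&\|\Theta u-u\|_1\le\delta\|u\|_1,
&&\|\Pi_{M_l}(\Theta u-u)\|_\infty\le\delta\|u\|_\infty .
\end{align*}
\end{lem}
\begin{proof}
Let first $0\ne u=\chi_Qv\in W_Q$. Since $\|v\|^2\le(T/|Q|)\int_Qv^2$, by
(\ref{half}) there is $x\in F$ with $|u(x)|\ge\|v\|/\sqrt{2T}$. As
$|u'|\le Cn\|v\|$, we get $|u|\ge\|v\|/(2\sqrt T)$ on $B(x,1/(Tn))$. Thus
(\ref{doub}) gives $\|v\|^2\nu^*(Q)\le K\int u^2d\nu$. Consequently
\begin{equation}\label{nondeg}
\|v\|\le K\|u\|_\infty,\qquad\|v\|\,\nu^*(Q)\le K\|u\|_1,\qquad
\|\Pi_{W_Q}\|\le K .
\end{equation}
The bump $\chi_Q$ is uniformly within $\delta$ of a function with spectrum in
$|\xi|\le\eps^2n/2$, whose product with $v$ is reproduced by $\kappa_n$. Hence
$|\kappa_n*u-u|\le\delta\|v\|$ on $\mathbb R$. Taking the geometric mean with
the bound that comes from the rapid decay of $\kappa$, we obtain
\begin{equation}\label{tail}
|\Theta u(x)-u(x)|\le\delta\|v\|\,(1+n\dist(x,Q))^{-2p-7},\qquad x\in I.
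\end{equation}
Summing over blocks and using (\ref{nondeg}), we get the first three
inequalities for $u\in W_l$, $l\ge1$, together with
\begin{equation}\label{unif}
\|\Theta u-u\|\le\delta\|u\|_\infty,\qquad u\in W_l,\ l\ge1.
\end{equation}
For $u\in W_0$ the first three inequalities follow from Lemma \ref{steps}(a) and
(\ref{norms}), because the intervals of $\A_N$ are heavy.

Let $\Pi_l=\Pi_{W_l}$. Then $\|\Pi_l\|\le K$, and $\Pi_l\Pi_0=0$ for $l\ge1$. By
Lemma \ref{local} and the definition of $W_Q$ we have
$\|\Pi_lg\|_\infty\le\delta\|g\|$ for $g\in\T_{Nq^{l-1}}$. If $1\le k<l$ and
$u\in W_k$, we apply this to $g=\Theta u$, and (\ref{unif}) gives
$\|\Pi_lu\|_\infty\le\delta\|u\|_\infty$. If $u$ belongs to a single block $Q$
of band $k$, then $\Pi_lu$ is supported in $3Q$, so
$\|\Pi_lu\|_1\le\delta\|u\|_1$ by (\ref{nondeg}). Thus $\Pi_l\Pi_k$ is
negligible in both norms, and so is its adjoint.

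There are at most $mT$ bands. So for $u=\sum_{k\le l}u_k$ with $u_k\in W_k$ we
have, in both norms,
$$\max_{k\le l}\|u_k\|\le2\max_{k\le l}\|\Pi_ku\|.$$
Hence the sum is direct, and the first three inequalities extend to $M_l$.
Taking $u=\Pi_{M_l}f$ gives
\begin{equation}\label{bands}
\|\Pi_{M_l}f\|_\infty\le K\max_{k\le l}\|\Pi_kf\|_\infty ,
\end{equation}
so that $\|\Pi_{M_l}\|\le K$. By (\ref{unif}) it remains to prove the fourth
inequality for $u\in W_0$. On $A\in\A_N$ we have
$|\Theta u-u|\le2\|u\|_\infty(1-\phi_A)$. The function $1-\phi_A$ has negligible
$\nu$-average over $A$, and it is uniformly negligible on $A^\circ$, where the
blocks lie. Now apply (\ref{bands}).
\end{proof}

\section{Boundedness of Dirichlet kernel on a subinterval}
Let $S\subset I$ be a Borel set, possibly empty, such that
\begin{equation}\label{cond}
\lim_{s\to\infty}\ \limsup_{r\to0}\,|S\setminus\G(s,r)|=0 .
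\end{equation}
Let $l_0$ be the least integer with $q^{-l_0}\le\eps$. From now on $s$ is chosen
so that $|S\setminus\G(s,r)|\le\eps^2/(l_0+m)$ for all small $r$. A \emph{phase}
is a number $\rho\in\{0,\dots,m-1\}$. We call $N$ \emph{regular} for $\rho$ if
$\lfloor\log_RN\rfloor\not\equiv\rho,\rho-1\pmod m$. Each $N$ is regular for all
but two phases.

\begin{prop}\label{fast}
If $T$ is large, there are a number $\Lambda$ and sets $S_N\subset S$, with
$|S\setminus S_N|\le\eps^2$ for large $N$, that have the following property. For
every $\Omega$, every phase $\rho$ and every $\eta>0$ there are polynomials
$\psi_0=1,\psi_1,\psi_2,\dots$, orthonormal in $L^2(\nu)$, such that with
$Y_n=\operatorname{span}\{\psi_0,\dots,\psi_n\}$:

{\rm(a)} $\|\Pi_{Y_n}\|\le\Lambda$ for all $n$.

{\rm(b)} For infinitely many $n$, called \emph{stops}, $\|\Pi_{Y_n}\|\le K$ and
$Y_n\sim_\delta\St(\A)$. Here $\A$ is a finite family of disjoint subintervals
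of $\Omega$, whose endpoints other than $0,\pi$ are not atoms of $\mu$.

{\rm(c)} $\sup_{I\setminus\Omega}|g|\le\eta\int_\Omega|g|\,d\mu$ for all $g$ in
the span of $\psi_1,\psi_2,\dots$.

{\rm(d)} If $N$ is large and regular for $\rho$, then $Y_n\subset\T_N$ for some
$$n\ge\frac N\pi\Bigl((1-19\eps)|\Omega|-\frac7\eps\,|\Omega\setminus S_N|\Bigr).$$
\end{prop}
\begin{proof}
Let $N_j=R^{\rho+m(j_0+j)}$ and $n_j=N_{j+1}/R=N_jq^L$. The integer $j_0$ is
large and may depend on $T$, $\Omega$ and $\eta$. For $j\ge1$ we use the objects
of Section 3 with $N=N_j$, writing $h_j,\D_j,\A_j,U_j,\beta_j,M_{j,l}$. Starting
from the space $X_0$ of constants, put
$$X_{j,l}=X_{j-1}\oplus(\Theta M_{j,l}\cap X_{j-1}^\perp),\qquad X_j=X_{j,L}.$$
These spaces form an increasing chain, and $X_{j,l}\subset\T_{N_jq^l}$. Let
$E_j=\Pi_{X_j}$. We regard $E_jf$ as a polynomial on the whole of $I$. We will
show by induction that
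\begin{equation}\label{ind}
\|E_jf\|\le\lambda\|f\|_\infty,\qquad
\|g\|_{(n_j)}\le\lambda\|g\|_1\quad(g\in X_j),
\end{equation}
where $\lambda=T^a$. The exponent $a$ is chosen before $T$. In the induction
step negligible quantities may depend on $a$, but the quantities $K$ will not.
The case $j=0$ is clear. Assume (\ref{ind}) for all indices less than $j$.

\emph{Behavior near the boundary.} Let $z=\Theta u$, where $u\in M_{i,L}$. By
Lemma \ref{model} and (\ref{norms}),
$\|u\|_\infty\le K\|z\|\le Kn_i^p\|z\|_1$. If
$\dist(x,I\setminus\Omega)\le N_i^{-1/2}/2$, then $\beta_i(x)\le CN_i^{-p-2}$.
So for large $j_0$ we have $|z(x)|\le N_i^{-1}\|z\|_1$ at such points. For
$g\in X_{j-1}$ apply this to $z=(E_i-E_{i-1})g$, $1\le i<j$. We find that
\begin{equation}\label{bdry}
\Bigl|g(x)-\int g\,d\nu\Bigr|\le2\lambda\|g\|_1\sum_{i\ge1}N_i^{-1}
\quad\text{if }\dist(x,I\setminus\Omega)\le2N_j^{-1/2}.
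\end{equation}
We take $j_0$ so large that $2\lambda\sum N_i^{-1}\le\min(1,\eta\mu(\Omega))$.
This will give (c). We also require that, for every $j$, the sum of $\phi_A$
over the intervals $A\in\D_j$ that are not inner has $\|\cdot\|_{(N_j)}$ norm at
most $1/R$. This is possible by dominated convergence, as $\Omega$ is
relatively open.

\emph{Approximation by step functions.} We claim that for $g\in X_{j-1}$
\begin{equation}\label{resolve}
\Bigl\|g-\sum_{A\in\A_j}g(x_A)\phi_A\Bigr\|_{(N_j)}\le\delta\|g\|_1 .
\end{equation}
Let $\tilde g=\Phi_{n_{j-1}}*|g|$. Then $|g|\le C\tilde g$ and
$\int\tilde g\,d\nu\le\lambda\|g\|_1$. If the sum is taken over all of $\D_j$,
the difference is at most $CR^{-1/2}\tilde g$ by Lemma \ref{steps}(b), which is
admissible. By Lemma \ref{steps}(a) the intervals that are not heavy contribute
at most
$$CR^{-1/8}\sum_{A\in\D_j}\tilde g(x_A)\nu^*(A)\le
CR^{-1/8}\int\Phi_{1/h_j}*\tilde g\,d\nu\le CR^{-1/8}\lambda\|g\|_1 .$$
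Here we used that $\tilde g$ varies by a bounded factor on each $A$. By
(\ref{bdry}) the intervals that are not inner contribute at most $2\|g\|_1/R$.
This proves (\ref{resolve}).

It follows that $X_{j-1}\prec_\delta M_{j,0}$. By Lemma \ref{model} we may now
apply Lemma \ref{absorb} to $X_{j-1}$ and each $M_{j,l}$. In particular
\begin{equation}\label{close}
X_{j,l}\sim_\delta M_{j,l},\qquad\dim X_{j,l}=\dim M_{j,l},\qquad
\|\Pi_{X_{j,l}}\|\le K\lambda .
\end{equation}
Let $g\in X_j$. Then $g-E_{j-1}g\in\Theta M_{j,L}$. Applying (\ref{resolve}) to
$E_{j-1}g$ we get $g=\Theta u+r$, where $u\in M_{j,L}$, $r\in\T_{N_j}$ and
$\|r\|_{(N_j)}\le\delta\|g\|_1$. Hence $\|u\|_1\le4\|g\|_1$, and
$\|g\|_{(n_j)}\le K\|g\|_1$ by Lemma \ref{model} and (\ref{norms}). This is the
second part of (\ref{ind}), provided $a$ is large.

\emph{The Lebesgue constants.} Let $\|f\|_\infty\le1$, $f_i=E_if$ and
$\Delta_i=f_i-f_{i-1}$. For $1\le i\le j$ the oscillation of $f_{i-1}$ on each
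$A\in\A_i$ is at most $\lambda R^{-1/2}$. Therefore (\ref{update}) and Lemma
\ref{model} give, everywhere on $I$,
$$\Delta_i=v_i-\sum_{A\in\A_i}f_{i-1}(x_A)\phi_A,\qquad|v_i|\le K\beta_i .$$
In particular $|\Delta_i|\le(K+\lambda)\beta_i$. We rewrite the identity as
$$f_i(x)=(1-\beta_i(x))f_{i-1}(x)+v_i(x)+
\sum_{k<i}\sum_{A\in\A_i}\phi_A(x)(\Delta_k(x)-\Delta_k(x_A)).$$
The function $\beta_k$ is comparable to $\Psi_{N_k}*1_{U_k}$, and
$n_kh_i=R^{-1/2-m(i-1-k)}$. So by Lemma \ref{steps}(b) the inner sum is at most
$C(K+\lambda)n_kh_i\beta_k(x)\le2^{k-i}\beta_k(x)$ in modulus. Put
$\gamma_i=\sum_{k=1}^i2^{k-i}\beta_k$, so that $\gamma_0=0$ and
$\gamma_i=\beta_i+\gamma_{i-1}/2\le2$. Then
$|f_i|\le(1-\beta_i)|f_{i-1}|+K\beta_i+\gamma_{i-1}/2$, and hence
$$|f_i|+\gamma_i\le(1-\beta_i)(|f_{i-1}|+\gamma_{i-1})+(K+3)\beta_i .$$
The right hand side is a convex combination, and $|f_0|\le1$. Thus
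$|f_j|\le K+3$. For large $a$ this completes the induction, and we now fix $a$.

\emph{Choice of the $\psi_n$.} By Lemma \ref{flag}(a), applied on each
$A\in\A_j$, the number $\bc(M_{j,l}\ominus M_{j,l-1})$ is bounded in terms of
$T$. By (\ref{close}) and Lemma \ref{flag}(c), so is
$\bc(X_{j,l}\ominus X_{j,l-1})$.

It remains to treat $X_{j,0}\ominus X_{j-1}$. For $j>1$ we have
$M_{j-1,L}\sim_\delta X_{j-1}\prec_\delta M_{j,0}$. By the last part of Lemma
\ref{absorb}, the space $M=\Pi_{M_{j,0}}M_{j-1,L}$ satisfies
$M\sim_\delta X_{j-1}$ and $\|\Pi_M\|\le K$. The space $M_{j,0}\ominus M$ splits
along the intervals of $\D_{j-1}$ into parts of dimension at most $4R^m$. So
Lemma \ref{flag}(a) and (c) apply again. For $j=1$ take $M=\mathbb R1_{U_1}$ and
use Lemma \ref{flag}(b) and (c). Listing suitable orthonormal bases of the
successive differences, we obtain $\psi_n$ satisfying (a). The spaces $X_{j,0}$
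provide the stops in (b).

\emph{The number of polynomials.} A large regular $N$ satisfies
$N_jR\le N<n_j$ for some $j$. Let $l$ be the largest index with $N_jq^l\le N$.
Then $l\ge T\ge l_0$. Consider the bands $l-l_0+1,\dots,l$. Their parameters $n$
do not depend on the phase, and $(1-2\eps)N\le\sum\eps n\le N$. Let $S_N$ be the
intersection of $S$ with the $l_0$ sets $\G(s,1/(Tn))$ and with the sets
$\G(s,h_j/T)$, one for each phase for which $N$ is regular. Then
$|S\setminus S_N|\le\eps^2$ for large $N$.

By (\ref{doub}), an inner interval $A\in\D_j$ is heavy if $A^\circ$ meets $S_N$.
So for large $T$ and $N$ the blocks of each band have total length at least
$(1-\eps)|\Omega|-|\Omega\setminus S_N|$. By (\ref{dim}) each of our $l_0$ bands
has dimension at least
$$\frac{\eps n}\pi\Bigl((1-17\eps)|\Omega|-\frac7\eps|\Omega\setminus S_N|\Bigr).$$
Summing over the bands and using (\ref{close}) we get (d).
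\end{proof}

\section{Bases of optimal degree}
\begin{thm}
Let $\mu$ be a finite measure with support $I$. Then a $\mu$-basis exists. If
$S$ satisfies {\rm(\ref{cond})}, $|S|>0$ and $c>\pi/|S|$, then there is a
$\mu$-basis with $\deg P_n\le cn$ for all $n\ge0$. One may always take
$S=\{\mu'>0\}$. In particular, if $\mu'>0$ almost everywhere, then for every
$\eps>0$ there is a $\mu$-basis with $\deg P_n\le(1+\eps)n$.
\end{thm}
\noindent{\bf Remark.} Condition (\ref{cond}) also holds for the set of points
where $\limsup_{r\to0}\mu(B(x,2r))/\mu(B(x,r))<\infty$, so the theorem is not
confined to measures with an absolutely continuous part. By duality and
interpolation every $\mu$-basis is also a basis of $L^t(\mu)$, $1\le t<\infty$.

\begin{proof}
For almost every $x$ with $\mu'(x)>0$ the ratio $\mu(B(x,r))/r$ is bounded above
and away from zero for $0<r\le\pi$. Then $x\in\G(s,r)$ for some $s$ and all $r$.
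Hence $\{\mu'>0\}$ satisfies (\ref{cond}).

We may assume $\mu(I)=1$. Section 2 will now be used with the measure $\mu$. Fix
$\eps,m,s$ as before. Fix $T$ so large that Proposition \ref{fast} holds, and
that the error $\delta$ in (b) is below a sufficiently high power of $1/K$. Let
$\eta_e=2^{-e}\eta$, with $\eta>0$ small. Constants in $O(\cdot)$ may depend on
$T$, but not on $e$ or $\eta$. Divide $I$ into intervals $I_0,\dots,I_{m-1}$ of
length at most $4/m$. All division points, here and below, are chosen not to be
atoms of $\mu$.

\emph{The stages.} Stage $e\ge1$ consists of the following data. There is a
partition $\B_e$ of $I$ into intervals of length at most $\eta_e$, which refines
$\{I_\rho\}$. We write $\E_e$ for the projection onto $\St(\B_e)$. For each
$B\in\B_e$ there is a relatively open interval $\Omega_B$, whose closure lies in
the relative interior of $B$, with
$$|B\setminus\Omega_B|\le\eta_e|B|,\qquad\mu(B\setminus\Omega_B)\le\eta_e\mu(B).$$
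To $\Omega_B$ we attach the sequence $\psi^B_n$ of Proposition \ref{fast}, with
$\eta_e^2$ in place of $\eta$ and with phase $\rho$ if $B\subset I_\rho$. It
will be cut off at a stop. Finally there are a finite dimensional space $V_e$ of
polynomials and an integer $k_e\ge e$ such that
\begin{equation}\label{V}
\begin{gathered}
V_e\sim_{\eta_e}\St(\B_e),\qquad\|\Pi_{V_e}-J_{k_e}\E_e\|_\infty\le\eta_e,\\
J_{k_e}1_B\ge1-\eta_e\ \text{ on }\Omega_B .
\end{gathered}
\end{equation}

Suppose the sequences of stage $e$ have been cut off. Let $Z_e$ be the span of
the orthonormal functions
$\tilde\psi^B_n=\mu(\Omega_B)^{-1/2}\psi^B_n1_{\Omega_B}$ with $n\ge1$ that are
retained, and let $F_e=\Pi_{Z_e}$. Then $\|F_e\|\le K+1$ and $F_e\E_e=0$. Define
$\Gamma_e$ on $Z_e$ by $\Gamma_e\tilde\psi^B_n=\mu(\Omega_B)^{-1/2}\psi^B_n$. By
Proposition \ref{fast}(c),
\begin{equation}\label{gamma}
\|\Gamma_ez-z\|_\infty\le\eta_e^2\|z\|_1,\qquad z\in Z_e .
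\end{equation}
The first relation in (\ref{V}) shows that
$\Pi_{V_e}F_e=\Pi_{V_e}(1-\E_e)F_e$ is $O(\eta_e)$ on $L^\infty$. The other two
show the same for its adjoint $F_e(\Pi_{V_e}-\E_e)$, because $F_ef$ depends only
on the values of $f$ on the sets $\Omega_B$. Therefore
$D=(1-\Pi_{V_e})\Gamma_eF_e$ equals $F_e+O(\eta_e)$ in both norms. The same
holds for $\mathcal U_e=D(D^*D)^{-1/2}F_e$, where the root is taken on $Z_e$.
This operator maps $Z_e$ isometrically into $V_e^\perp$. Put
$$V_e^+=V_e+\Gamma_eZ_e=V_e\oplus\mathcal U_eZ_e .$$
Then $\|\Pi_{V_e^+}\|\le K+3$. In a decomposition $g=v+\Gamma_ez$ both $v$ and
$z$ are $O(g)$, in both norms. By (\ref{V}), (\ref{gamma}) and the choice of
$\Omega_B$, the space $V_e^+$ is related by $\sim_{O(\eta_e)}$ to the span of
$Z_e$ and the functions $1_{\Omega_B}$. Let $\mathcal C_e$ be the union of the
families $\A$ belonging to the stops of stage $e$. Proposition \ref{fast}(b)
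gives
\begin{equation}\label{stop}
V_e^+\sim_{K^C\delta+O(\eta)}\St(\mathcal C_e).
\end{equation}

\emph{The order of the choices.} Choose $\B_1$ and the infinite sequences of
stage $1$ freely, and let $V_1=J_{k_1}\St(\B_1)$. For large $k_1$ we have
(\ref{V}), by Lemma \ref{absorb} with $X=\{0\}$. Let $t_{0,0}$ be the largest
degree occurring in $V_1$.

Assume that $\B_e$, the infinite sequences of stage $e$, and $V_e$ are known.
For $\rho=0,\dots,m-1$ in turn we do the following.

(i) Choose an integer $t_{e,\rho}$ larger than the previously chosen numbers $t$
and the degrees in $V_e$. Take it so large that Proposition \ref{fast}(d) holds
for all regular $N\ge t_{e,\rho}$ and all sequences chosen so far.

(ii) Cut off each sequence of stage $e$ in $I_\rho$ at a stop, retaining all its
terms of degree at most $t_{e,\rho}$.

(iii) Choose $\B_{e+1}$ inside $I_\rho$. Its division points should include the
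endpoints of the intervals $\Omega_B$ of stage $e$ and of the intervals of
$\mathcal C_e$ that lie in $I_\rho$. It should be so fine that, in both norms,
$(g-\E_{e+1}g)1_{I_\rho}$ is at most $\eta_e^2$ times $g$ whenever $g\in V_e$, or
$g\in Z_e$ is supported in $I_\rho$. This is possible, since these are known
finite dimensional spaces of piecewise continuous functions. Then choose the
infinite sequences of stage $e+1$ in $I_\rho$.

When all $\rho$ have been treated, (iii) and (\ref{gamma}) show that
$(1-\E_{e+1})\Pi_{V_e^+}=O(\eta_e^2)$ in both norms. Put
$$V_{e+1}=V_e^+\oplus\bigl(J_k\St(\B_{e+1})\cap(V_e^+)^\perp\bigr),$$
where $k=k_{e+1}$ is large. As $k\to\infty$ we have $J_k1_B\to1_B$ in
$L^1(\mu)$, and $J_kg\to g$ uniformly for $g\in V_e^+$. So Lemma \ref{absorb}
applies with $\Theta=J_k$ and an error $O(\eta_e^2)$. It gives
$$\Pi_{V_{e+1}}=J_k\E_{e+1}+(1-J_k\E_{e+1})\Pi_{V_e^+}+O(\eta_e^2)
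=J_k\E_{e+1}+O(\eta_e^2)$$
on $L^\infty$. For small $\eta$ we obtain (\ref{V}) for $e+1$.

By (\ref{V}), $\Pi_{V_e}f\to f$ uniformly for $f\in C(I)$. By (\ref{V}),
(\ref{stop}) and Lemma \ref{flag}(b) and (c), the numbers
$\bc(V_{e+1}\ominus V_e^+)$ are bounded.

\emph{An auxiliary basis.} Take an orthonormal basis of $V_1$. For each $e$ take
the functions $\mathcal U_e\tilde\psi^B_n$, and an orthonormal basis of
$V_{e+1}\ominus V_e^+$ whose partial sum projections are bounded independently
of $e$. Together they form an orthonormal system with dense span in $C(I)$. We
assign to these three kinds of elements the \emph{times}
$$t_{0,0},\qquad\max\{t_{e-1,0},\ \deg\psi^B_1,\dots,\deg\psi^B_n\},\qquad
t_{e+1,0},$$
respectively. We arrange the system by increasing time, breaking ties by the
order in which it was listed.

The times of stage $e$ lie in $[t_{e-1,0},t_{e+1,0}]$. So, apart from finitely
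many, each initial segment consists of a basis of some $V_e$ and parts of at
most three further stages. Each such part consists of initial segments of the
sequences $\{\mathcal U_e\tilde\psi^B_n\}_n$ and an initial segment of the basis
of $V_{e+1}\ominus V_e^+$. The intervals $\Omega_B$ of one stage are disjoint,
and $\mathcal U_e$, $\mathcal U_e^*$ are bounded on $L^\infty$. Hence, by
Proposition \ref{fast}(a), the partial sum projections $s_n$ are bounded. Apart
from those inside $V_1$, they are bounded independently of $\eta$. Lemma
\ref{flag}(b) and (c), applied to $\{0\}\subset V_1$ and
$\{0\}\subset\St(\B_1)$, let us choose the basis of $V_1$ so that this holds for
all $n$. Thus the system is a Schauder basis.

\emph{Correction of the degrees.} The operator
$H=\sum_e(\Gamma_e-\mathcal U_e)\mathcal U_e^*$ is $O(\eta)$ in both norms and
preserves $C(I)$. The isomorphism $1+H$ sends $\mathcal U_e\tilde\psi^B_n$ to a
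multiple of $\psi^B_n$ and fixes the other basis elements. So it yields a
sequence of polynomials with dense span, each of degree at most its time. Let
$\{P_n\}$ be its Gram--Schmidt orthonormalization. With $D_n=(1+H)s_n$, the
partial sum projections of $\{P_n\}$ are $D_n(D_n^*D_n)^{-1}D_n^*$, where
$D_n^*D_n=s_n+O(\eta)$ is inverted on the range of $s_n$. They are uniformly
bounded if $\eta$ is small. Thus $\{P_n\}$ is a $\mu$-basis, and $\deg P_n$ does
not exceed the $n$th time. This proves the first assertion.

We count the elements of time at most $N$. Let $t_{e,\rho}\le N<t_{e,\rho+1}$,
where $t_{e,m}=t_{e+1,0}$. In $I_{\rho'}$ we use the sequences of stage $e$ if
$\rho'>\rho$, and those of stage $e+1$ if $\rho'<\rho$. By (i) and (ii),
Proposition \ref{fast}(d) applies to them, and their terms of degree at most $N$
have been retained. We discard $I_\rho$ and the two intervals for whose phases
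$N$ is not regular, which loses length at most $12\eps$. Of the remaining
intervals $\Omega_B$ we keep those with
$|\Omega_B\setminus S|\le\eps^2|\Omega_B|$. By Lebesgue's density theorem their
total length is at least $|S|-12\eps-o(1)$ as $N\to\infty$. Also
$\sum|\Omega_B\setminus S_N|\le(\pi+1)\eps^2$. So for large $N$ there are at
least $(|S|-C_1\eps)N/\pi$ elements of time at most $N$, with an absolute
constant $C_1$. For small $\eps$ this gives $\limsup\deg P_n/n<c$.

\emph{The initial terms.} Let $Y_n=\operatorname{span}\{P_0,\dots,P_n\}$. Choose
$n_0$ with $Y_n\subset\T_{cn}$ for $n\ge n_0$, and an integer $k\ge cn_0$. The
spaces $Y_n'=\T_k\oplus(Y_n\cap\T_k^\perp)$, $n\ge n_0$, start with $\T_k$ and
grow by at most one dimension at a time. They satisfy $\dim Y_n'\ge n+1$, and
$Y'_n\subset\T_{cn}$ for $n>k$. Lemma \ref{absorb}, with $\Theta$ the identity,
gives
$$\Pi_{Y_n'}=\Pi_{\T_k}+\Pi_{Y_n}(1-\Pi_{\T_k}+o(1)),$$
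which tends strongly to the identity on $C(I)$. Therefore the chain
$\T_0\subset\dots\subset\T_k\subset Y'_{n_0+1}\subset\cdots$, with repetitions
omitted, defines a $\mu$-basis with $\deg P_n\le cn$ for all $n$.
\end{proof}

\section{Measures without bases of optimal degree}
\begin{thm}
{\rm(a)} Let $\mu_0$ be a finite measure on $I$, and $S=\{\mu_0'>0\}$. There is
a finite discrete measure $\sigma$ such that $\mu=\mu_0+\sigma$ has support $I$
and every $\mu$-basis satisfies
$$\limsup_{n\to\infty}\frac{\deg P_n}n\ge\frac\pi{|S|},$$
where $\pi/0=\infty$.

{\rm(b)} For every sequence $\{a_n\}$ of positive numbers there is a discrete
measure $\mu$ with support $I$ such that every $\mu$-basis satisfies
$\deg P_n>a_n$ for infinitely many $n$.
\end{thm}
\noindent{\bf Remark.} In (a) we may take a singular $\mu_0$ with
$\mu_0(B(x,r))\ge r^2$ for all $x\in I$ and $r\le1$. So even a power lower bound
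for the masses of intervals does not guarantee $\deg P_n=O(n)$.

\begin{proof}
Both parts rest on the following observation. Suppose $\mu=\mu^{(1)}+\mu^{(2)}$,
where $\mu^{(1)}$ is carried by a set $F$ and
\begin{equation}\label{small}
\int|g|\,d\mu^{(2)}\le\frac1i\int|g|\,d\mu,\qquad g\in\T_N .
\end{equation}
Suppose also that $d$ homogeneous linear conditions on $g\in\T_N$ force
$\sup_F|g|\le\|g\|/i$. Then every $V\subset\T_N$ with $\|\Pi_V\|\le\lambda<i/2$
has dimension at most $d$. Indeed, the kernel of $\Pi_V$ lies in $\T_N$ as a
function of the second variable, with $L^1(\mu)$ norm at most $\lambda$. So a
function $g\in V$ satisfying the $d$ conditions has
$\|g\|\le\lambda\sup_F|g|+\lambda\|g\|/i\le2\lambda\|g\|/i$, and hence $g=0$.

In both parts $\sigma=\sum_{i\ge1}\sigma_i$. Each $\sigma_i$ has finitely many
atoms and total mass $\tau_i\le2^{-i}$, and its choice imposes an upper bound on
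$\sum_{j>i}\tau_j$.

(a) Let $\mu_{i-1}=\mu_0+\sigma_1+\dots+\sigma_{i-1}$ and $\tau_i$ be given. We
will divide $I$ into $M$ equal cells $Q$ and put $N=\ell M$, so that
$N|Q|=\pi\ell$. By Lemma \ref{local}, applied to a slightly enlarged cell, we
can fix an integer $\ell\ge i$, independent of $M$, such that at most
$(1+1/i)\ell$ linear conditions on $g\in\T_N$ force $\sup_Q|g|\le\|g\|/i$.

Put $[g]=\sum_Q\sup_Q|g|$. From $[f]\le|Q|^{-1}\int_I|f|+\int_I|f'|$ we get
$[g^{(k)}]\le(1+\pi\ell)N^k[g]$ for $g\in\T_N$. Fix $k$ with
$(1+\pi\ell)(\pi\ell)^k/k!\le1/2$. In each cell place $k$ equally spaced nodes,
filling the central interval of length $1/(iN)$. The remainder formula for
Lagrange interpolation gives
$$[g]\le C_2\sum_{\text{nodes}}|g|+\frac{|Q|^k}{k!}[g^{(k)}],\qquad\text{hence}
\qquad[g]\le2C_2\sum_{\text{nodes}}|g|,$$
where $C_2$ does not depend on $M$. Let $\sigma_i$ give mass $\tau_i/(kM)$ to
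each node, and let $\zeta=\tau_i/(4C_2ki)$.

Call a cell \emph{light} if $\mu_{i-1}(Q)\le\zeta/M$. For almost every
$x\notin S$ the cell containing $x$ is light once $M$ is large. So we can fix
$M\ge i$ such that the cells that are not light have total length at most
$|S|+1/i$. We require $\sum_{j>i}\tau_j\le\zeta/M$, and write $N_i=N$.

The resulting measure $\mu$ has support $I$. Let $\mu^{(2)}$ be the restriction
of $\mu-\sigma_i$ to the light cells. For $g\in\T_{N_i}$,
$$\int|g|\,d\mu^{(2)}\le\frac{2\zeta}M[g]\le\frac1i\int|g|\,d\sigma_i ,$$
which implies (\ref{small}). The set $F$ consists of the nodes and the cells
that are not light. Impose the conditions described above for these cells, and
let $g$ vanish at the midpoint of every cell. Then $\sup_F|g|\le\|g\|/i$. The
number of conditions is
$$d_i\le N_i\Bigl(\frac1i+\Bigl(1+\frac1i\Bigr)\frac{|S|+1/i}\pi\Bigr).$$
Given a $\mu$-basis, let $n$ be the first index with $\deg P_n>N_i$. By the
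observation, $n\le d_i$ for large $i$. Since $n\to\infty$ with $i$, the
assertion follows.

(b) Let $\{y_i\}$ be dense in $I$. Let $d_i-1$ be the number of atoms of
$\sigma_1+\dots+\sigma_{i-1}$, and take an integer
$N_i\ge i+\max_{n\le d_i}a_n$. Let $\sigma_i$ have $N_i+1$ atoms within
$1/(iN_i)$ of $y_i$. Then $\int|g|\,d\sigma_i$ is a norm on $\T_{N_i}$. So
(\ref{small}) holds for $\mu=\sigma$ and $\mu^{(2)}=\sum_{j>i}\sigma_j$, if the
later masses are small enough. The $d_i$ conditions are that $g$ vanishes at
$y_i$ and at the earlier atoms. For any $\mu$-basis and all large $i$, some
$P_n$ with $n\le d_i$ therefore has degree greater than $N_i\ge a_n$. As
$N_i\to\infty$, infinitely many indices $n$ occur.
\end{proof}

\noindent{\bf Example.} We return to the interval $[-1,1]$. Let $\{r_k\}$ be an
enumeration of its rational points, and let
$$w(x)=\exp\Bigl(-\sum_{k=1}^\infty\frac{2^{-k}}{(x-r_k)^2}\Bigr).$$
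The series converges almost everywhere, so $w>0$ almost everywhere. This weight
vanishes to infinite order on a dense set, and $\log w$ is not integrable on any
interval. Nevertheless, for every singular measure $\mu_s$ and every $\eps>0$,
the space $C[-1,1]$ has a basis of polynomials orthonormal with respect to
$w\,dx+\mu_s$ with $\deg P_n\le(1+\eps)n$. If $w$ is instead the indicator of
$[0,1]$, then $\deg P_n\le(2+\eps)n$ can be achieved for every $\mu_s$ that
makes the support equal to $[-1,1]$. For a suitable discrete $\mu_s$ the number
$2$ cannot be lowered.

\begin{thebibliography}{99}
\bibitem{Ch} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and
the Cauchy integral, Colloq. Math. 60/61 (1990), 601--628.
\bibitem{F} G. Faber, \"Uber die interpolatorische Darstellung stetiger
Funktionen, Jahresber. Deutsch. Math.-Verein. 23 (1914), 192--210.
\bibitem{Ka} T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.
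\bibitem{KPS} T. Kilgore, J. Prestin and K. Selig, Orthogonal algebraic
polynomial Schauder bases of optimal degree, J. Fourier Anal. Appl. 2 (1996),
597--610.
\bibitem{Ko} O. Kovrijkine, Some results related to the Logvinenko--Sereda
theorem, Proc. Amer. Math. Soc. 129 (2001), 3037--3047.
\bibitem{L} H. J. Landau, Necessary density conditions for sampling and
interpolation of certain entire functions, Acta Math. 117 (1967), 37--52.
\bibitem{LS} R. A. Lorentz and A. A. Sahakian, Orthogonal trigonometric Schauder
bases of optimal degree for $C(K)$, J. Fourier Anal. Appl. 1 (1994), 103--112.
\bibitem{OS} J. Obermaier and R. Szwarc, Orthogonal polynomials of discrete
variable and boundedness of Dirichlet kernel, arXiv:math/0509241.
\bibitem{PS} J. Prestin and J. Schnieder, Polynomial Schauder basis of optimal
degree with Jacobi orthogonality, J. Approx. Theory 174 (2013), 65--89.
\bibitem{P1} Al. A. Privalov, On the growth of degrees of polynomial bases and
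approximation of trigonometric projectors, Mat. Zametki 42 (1987), 207--214.
\bibitem{P2} Al. A. Privalov, On the growth of degrees of polynomial bases,
Mat. Zametki 48 (1990), no.~4, 69--78.
\bibitem{SK} M. A. Skopina, Orthogonal polynomial Schauder bases in $C[-1,1]$
with optimal growth of degrees, Sb. Math. 192 (2001), 433--454.
\bibitem{W} K. Wo\'zniakowski, On an orthonormal polynomial basis in the space
$C[-1,1]$, Studia Math. 144 (2001), 181--196.
\end{thebibliography}
\end{document}
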